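\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{thms}{Theorem}[subsection]
\newtheorem{props}[thms]{Proposition}
\newtheorem{lems}[thms]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fl}{\mathrm{Fl}}
\begin{document}

\title[The hit problem in the regular degrees]{The hit problem in the regular degrees\\ and Sum's conjecture on the generic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_k=\F[x_1,\ldots,x_k]$, with its usual actions of the mod-2 Steenrod algebra $\mathcal A$ and of the group $GL_k=GL_k(\F)$. The Peterson hit problem asks for the spaces $(\F\otimes_{\mathcal A}P_k)_n$. They vanish when the binary expansion of $n+k$ has more than $k$ ones. We study, for all $k$, the degrees in which it has exactly $k$ ones.

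In such a degree $(\F\otimes_{\mathcal A}P_k)_n$ maps onto a $GL_k$-module which is parabolically induced from a product of Steinberg modules. We prove that this map is an isomorphism if and only if the word $1011$ does not occur in the binary expansion of $n+k$. In particular, if no two of the ones are adjacent, then the dimension is $\prod_{i=1}^k(2^i-1)$. This proves a conjecture made by Sum in 2007.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The mod-2 cohomology of an elementary abelian 2-group of rank $k$ is the algebra $P_k=\F[x_1,\ldots,x_k]$, with $\deg x_i=1$. It carries commuting actions of the Steenrod algebra $\mathcal A$ and of $GL_k=GL_k(\F)$. A polynomial is \emph{hit} if it lies in $\mathcal A^+P_k$. The hit problem of Peterson \cite{pe} is to determine the $GL_k$-module $QP_k=P_k/\mathcal A^+P_k$ in each degree $n$. The invariants of this module form the target of Singer's algebraic transfer \cite{si1}
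$$\varphi_k:\mathrm{Tor}^{\mathcal A}_{k,n+k}(\F,\F)\longrightarrow (QP_k)_n^{GL_k}.$$
The counter-examples to the surjectivity of $\varphi_k$ given by Sum \cite{su4} for $k=5$ and by Ph\'uc \cite{ph} for $k=6$ come from large computations of $(QP_k)_n$ in single degrees.

The hit problem was solved by Peterson \cite{pe} for $k\leqslant2$, by Kameko \cite{ka} for $k=3$ and by Sum \cite{su1,su2} for $k=4$. Let $\alpha(m)$ be the number of ones in the binary expansion of $m$. Wood \cite{wo} proved that $(QP_k)_n=0$ if $\alpha(n+k)>k$. We call the degree $n$ \emph{regular} if $\alpha(n+k)=k$. On the evidence of his computation for $k=4$, Sum proposed the following in a manuscript of 2007.

\begin{con}[Sum {\cite[Conjecture 1.2]{su1}}]\label{conj}
Let
$$n=2^{s_1+\cdots+s_{k-1}}+\cdots+2^{s_1+s_2}+2^{s_1}-k+1.$$
If $s_j\geqslant2$ for all $j$, then $\dim(QP_k)_n=\prod_{i=1}^k(2^i-1)$.
\end{con}

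These degrees were studied by Crabb and Hubbuck \cite{ch}, Repka and Selick \cite{rs}, Nam \cite{na}, Walker and Wood \cite{ww2} and Sum \cite{su2}. The formula was obtained when the gaps $s_j$ grow with $k$. For instance, the inductive theorem of \cite{su2} requires $s_j\geqslant k-j$, so that $n$ is at least of the size $2^{\binom k2}$, whereas the conjecture begins at $n=(4^k-1)/3-k$. For $k=5$ this first degree is $336$, and it is among the cases left open in \cite{su5}. At the opposite extreme, when all $s_j=1$, Walker and Wood \cite{ww1} proved that $(QP_k)_n$ is the Steinberg module $\St_k$. Another proof is due to Hai \cite{ha}.

\begin{thm}\label{t0}
Conjecture \ref{conj} is true for every $k$. In these degrees $(QP_k)_n$ is the permutation module of $GL_k$ on the complete flags in $\F^k$.
\end{thm}

This is a special case of a theorem on all regular degrees. Put $m=n+k=2^{d_1}+\cdots+2^{d_k}$ with $d_1<\cdots<d_k$. Let $F$ be a complete flag in the space of linear forms, and choose a basis $y_1,\ldots,y_k$ with $F_i=\langle y_1,\ldots,y_i\rangle$. For $g$ of degree $n$, let $\theta_F(g)$ be the coefficient of $\prod_i y_i^{2^{d_i}-1}$ in $g$. This depends only on $F$ and on the class of $g$, so we have a $GL_k$-homomorphism
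$$\Theta_m=(\theta_F)_F:(QP_k)_n\longrightarrow\{\text{functions from complete flags to }\F\}.$$
The $\theta_F$ lie in the ring of lines of Crabb and Hubbuck \cite{ch}.

Let $a_1,\ldots,a_p$ be the lengths of the maximal runs of ones in the binary expansion of $m$, starting from the lowest digits. Let $I(m)$ be the module induced from $\St_{a_1}\otimes\cdots\otimes\St_{a_p}$ on the stabilizer of a flag with successive quotients of dimensions $a_1,\ldots,a_p$. Then
$$\dim I(m)=\prod_{i=1}^k(2^i-1)\cdot\prod_{j=1}^p\prod_{i=1}^{a_j}\frac{2^{i-1}}{2^i-1}.$$
Our main result is the following. Binary expansions are written in the usual way, so that $1011$ is eleven.

\begin{thm}\label{t1}
Let $n$ be regular and $m=n+k$. The image of $\Theta_m$ is isomorphic to $I(m)$. The map $\Theta_m$ is injective, that is $(QP_k)_n\cong I(m)$, if and only if the binary expansion of $m$ does not contain four consecutive digits $1011$.
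\end{thm}

The description of the image is close to the work in \cite{ch,ww2}; the point of the theorem is the criterion for injectivity. Theorem \ref{t0} is the case in which $m$ is odd and all $a_j=1$. Explicit generators are given in Proposition \ref{image}.

We obtain the injectivity from two reductions. The first holds whatever the low digits of $m$ may be.

\begin{thm}\label{t2}
Let $m=m_0+2^r(2^b-1)$ with $b\geqslant1$, $r\geqslant2$ and $0\leqslant m_0<2^{r-2}$. Put $a=\alpha(m_0)$ and $k=a+b$. Then $(QP_k)_{m-k}$ is isomorphic to the module induced from $(QP_a)_{m_0-a}\otimes\St_b$ on the stabilizer of an $a$-dimensional space of linear forms.
\end{thm}

\begin{thm}\label{t3}
Let $m=m_0+2^r+2^{r+2}(2^b-1)$ with $b\geqslant1$, $r\geqslant0$ and $0\leqslant m_0<2^{r-1}$. If $\Theta_{m+2^{r+1}}$ is injective, then so is $\Theta_m$.
\end{thm}

Here $\Theta_m$ always refers to $\alpha(m)$ variables. Suppose that $1011$ does not occur in $m$. We deduce that $\Theta_m$ is injective by induction on the number $p$ of runs, for all $k$ at once. The case $p=1$ follows from the theorems of Kameko and of Walker and Wood. If $p>1$, write $m=m_0+2^r(2^b-1)$ with $0<m_0<2^{r-1}$. If $m_0<2^{r-2}$, then Theorem \ref{t2} and the inductive hypothesis give $\dim(QP_k)_n=\dim I(m)$. Otherwise the digits in positions $r,r-1,r-2$ are $1,0,1$, so there is no one in position $r-3$. The number $m+2^{r-1}$ has $p-1$ runs and does not contain $1011$, and Theorem \ref{t3} applies.

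Since $\St_1$ is trivial and $\St_a$ has no invariants for $a\geqslant2$, Frobenius reciprocity determines the target of the transfer.

\begin{corl}
Let $n$ be regular, and suppose that $1011$ does not occur in $n+k$. If $n+k$ has two adjacent ones, then $(QP_k)_n^{GL_k}=0$ and $\varphi_k$ is an epimorphism in degree $n$. Otherwise $(QP_k)_n^{GL_k}$ has dimension $1$.
\end{corl}

\begin{rem}
We do not determine the kernel of $\Theta_m$ when $1011$ occurs, and we prove nothing about the degrees with $\alpha(n+k)<k$. The degree $108$ of \cite{su4} is of the latter kind. The invariant found there is killed by every linear substitution $P_5\to P_4$. For odd $m$, each $\theta_F$ factors through a substitution $P_k\to P_{k-1}$. Hence no class of that type exists in a regular degree with $n+k$ odd and free of $1011$.
\end{rem}

The paper has four more sections. Section \ref{s2} collects the known results which we use, sets up our constructions and finds the image of $\Theta_m$. Theorems \ref{t2} and \ref{t3} are proved in Sections \ref{s3} and \ref{s4}. In Section \ref{s5} we show that $\Theta_m$ is not injective when $1011$ occurs.

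\section{Background on the regular degrees}\label{s2}

\subsection{Notation and known results}\

\medskip
For an $\F$-vector space $V$ of dimension $k$, let $P(V)$ be its symmetric algebra. If $\alpha(m)=k$, we put
$$Q(V,m)=(QP(V))_{m-k},\qquad \St(V)=Q(V,2^k-1).$$
The class of $g$ is $[g]$, and $g\equiv h$ means that $g+h$ is hit. The digit of $m$ in position $j\geqslant0$ is $\alpha_j(m)$. The weight vector of the monomial $\prod x_i^{e_i}$ is the sequence $\big(\sum_i\alpha_j(e_i)\big)_{j\geqslant0}$, and weight vectors are ordered lexicographically from the left. For $m=\sum_i2^{d_i}$ as above, the spike $\prod x_i^{2^{d_i}-1}$ has the weight vector
$$\omega=\omega(m),\qquad \omega_j=\#\{i:d_i>j\}.$$

Kameko's map $\kappa:P(V)\to P(V)$ sends a monomial $x_1\cdots x_kg^2$ to $g$ and all other monomials to $0$. It does not depend on the basis, since $\kappa(f)^2=\partial_1\cdots\partial_kf$. It satisfies $\kappa(fg^2)=\kappa(f)g$ and takes hit polynomials to hit polynomials.

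\begin{thms}\label{known}
Let $\dim V=\alpha(m)=k$.

{\rm i)} {\rm(Kameko \cite{ka})} The map $\kappa$ induces an isomorphism $Q(V,2m)\to Q(V,m)$. Also, $\dim(QP_3)_8=15$.

{\rm ii)} {\rm(Singer \cite{si2})} A monomial of degree $m-k$ whose weight vector is smaller than $\omega(m)$ is hit.

{\rm iii)} {\rm(Walker and Wood \cite{ww1})} $\St(V)$ is the Steinberg module of $GL(V)$. Thus it is irreducible, has dimension $2^{\binom k2}$, and is free of rank one over a Sylow $2$-subgroup.
\end{thms}

A monomial whose exponents all have the form $2^d-1$ is never a term of a hit polynomial. The ideal $(y_1^{2^{d_1}},\ldots,y_k^{2^{d_k}})$ depends only on the flag $F$, and its quotient has dimension one in degree $m-k$. So $\theta_F$ is well defined on $Q(V,m)$. Clearly $\Theta_{2m}=\Theta_m\kappa$.

Put $\Lambda^\omega V=\bigotimes_j\Lambda^{\omega_j}V$. By Theorem \ref{known}(ii), there is a $GL(V)$-homomorphism
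$$\pi:\Lambda^\omega V\to Q(V,m),\qquad \bigotimes_j(v_{j,1}\wedge\cdots\wedge v_{j,\omega_j})\mapsto\Big[\prod_j(v_{j,1}\cdots v_{j,\omega_j})^{2^j}\Big],$$
because a repeated variable in one of the factors lowers the weight vector. For $w\in\Lambda^eV$, let $\langle w,F\rangle$ be its image in $\Lambda^e(V/F_{k-e})=\F$. Expanding in a basis adapted to $F$, we get
\begin{equation}\label{eval}
\theta_F\,\pi\Big(\bigotimes_jw_j\Big)=\prod_j\langle w_j,F\rangle.
\end{equation}

Let $\Fl(V)$ be the flag variety over $\F$, and let $\mathcal Q_e$ be the tautological quotient of $V\otimes\mathcal O$ of rank $e$. We set
$$\nabla^\omega V=H^0\Big(\Fl(V),\bigotimes_j\det\mathcal Q_{\omega_j}\Big),\qquad \mathcal L=\bigotimes_{e=1}^{k-1}\det\mathcal Q_e.$$
We use the following classical facts; see \cite{lb} and \cite[II.3.19, II.4.5]{ja}.

\begin{thms}\label{flag}
{\rm i)} Multiplication of Pl\"ucker coordinates is a surjection $\Lambda^\omega V\to\nabla^\omega V$. For an ordered basis of $V$, the semistandard tableaux with columns of lengths $\omega_0,\omega_1,\ldots$ give a basis of $\nabla^\omega V$. The line bundle $\bigotimes_j\det\mathcal Q_{\omega_j}$ has no higher cohomology.

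{\rm ii)} $H^0(\mathcal L)$ is the Steinberg module. For every homogeneous line bundle $\mathcal M$ and every $h$, there is an isomorphism $H^h(\mathcal L\otimes\mathcal M^2)\cong H^0(\mathcal L)\otimes H^h(\mathcal M)$ of modules over the finite group $GL(V)$.
\end{thms}

\subsection{The Steinberg degree}\

\medskip
Let $\Delta_V$ be the product of the nonzero elements of $V$. For $B\subset V$, let $x_B$ be the product of the elements of $B$. If $B=\{x_1,\ldots,x_k\}$ is a basis, Moore's formula $\Delta_V=\det(x_i^{2^{j-1}})$ gives
$$\sigma_B:=\Delta_V/x_B=\sum_{w\in\Sigma_k}\prod_ix_{w(i)}^{2^{i-1}-1}.$$
The polynomials in part (iii) below are the ones on which Hai's proof \cite{ha} is based.

\begin{lems}\label{stein}
Let $m=2^k-1$, and let $U$ be a hyperplane of $V$.

{\rm i)} The map $\Theta_m$ is injective, and the classes $[\sigma_B]$ span $\St(V)$. We have $\theta_F(\sigma_B)=1$ exactly when each $F_i$ is spanned by a subset of $B$.

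{\rm ii)} The span of the fractions $1/x_B$, for all bases $B$, is spanned by those for which $B\setminus U$ has one element. Its dimension is at most $2^{\binom k2}$.

{\rm iii)} Every multiple of $\Delta_V/\Delta_U$ of degree $m-k$ is hit.
\end{lems}

\begin{proof}
Let a bar denote reduction modulo $F_1$, so that $\theta_F(g)=\theta_{F/F_1}(\kappa\bar g)$. If $F_1$ contains no element of $B$, then $\bar\sigma_B=0$. Otherwise the other elements give a basis $B'$ of $V/F_1$, and $\bar\sigma_B=x_{B'}\sigma_{B'}^2$. The formula in (i) follows by induction, and the rest of (i) follows from the irreducibility of $\St(V)$.

If $x,y\in B\setminus U$ are distinct, then $x+y\in U$ and
$$\frac1{xy}=\frac1{x(x+y)}+\frac1{y(x+y)}.$$
This proves the first part of (ii). The bound follows by induction, as $|V\setminus U|=2^{k-1}$.

The reduction of $\Delta_V/\Delta_U$ is $0$ if $F_1\not\subset U$, and it is $(\Delta_{V/F_1}/\Delta_{U/F_1})^2$ otherwise. By induction every $\theta_F$ vanishes on its multiples. Hence (iii) follows from (i).
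\end{proof}

\subsection{Adding a variable}\

\medskip
Suppose that $\alpha_s(m)=0$. Put $V'=V\oplus\langle t\rangle$ and $m'=m+2^s$. Let $\gamma:P(V')\to P(V)$ take the coefficient of $t^{2^s-1}$. The next observation underlies the construction of admissible monomials by Mothebe and Uys \cite{mu}. We shall use it to obtain upper bounds.

\begin{lems}\label{add}
The map $\gamma$ induces a surjection $Q(V',m')\to Q(V,m)$. If $g\in P(V)$ is hit, then $t^{2^s-1}g\equiv t^{2^s}h$ for some $h\in P(V')$.
\end{lems}

\begin{proof}
The power $t^{2^s-1}$ is not hit, so $\gamma$ is $\mathcal A$-linear by the Cartan formula. The same formula gives $t^{2^s-1}Sq^i(f)\equiv\sum_{j>0}Sq^j(t^{2^s-1})Sq^{i-j}(f)$ for $i>0$.
\end{proof}

The vector $\omega'=\omega(m')$ is obtained from $\omega=\omega(m)$ by adding $1$ to the entries with $j<s$. Let $\mathrm{pr}:\Lambda^{\omega'}V'\to\Lambda^\omega V$ take the coefficient of $t$ in the factors with $j<s$ and set $t=0$ in the others. Then
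\begin{equation}\label{pr}
\gamma\circ\pi=\pi\circ\mathrm{pr}.
\end{equation}
Spanning sets of semistandard tableaux go back to Walker and Wood \cite{ww1}. We need the following form.

\begin{props}\label{schur}
The map $\pi:\Lambda^\omega V\to Q(V,m)$ is surjective and factors through $\nabla^\omega V$.
\end{props}

\begin{proof}
Let $m=2^k-1$. By \eqref{eval}, $\Theta_m\pi$ is the evaluation of sections at the rational points of $\Fl(V)$. Since $\Theta_m$ is injective, $\pi$ factors through $\nabla^\omega V$. It is nonzero, hence surjective.

In general we use induction on the number of zeros of $m$ below its leading digit. Let $s$ be the position of such a zero. By \eqref{pr}, $\pi$ is surjective and factors through
$$C=\Lambda^\omega V/\mathrm{pr}\big(\ker(\Lambda^{\omega'}V'\to\nabla^{\omega'}V')\big).$$
Take $t$ as the last element of a basis of $V'$. The map $\mathrm{pr}$ sends a semistandard tableau either to zero or to a semistandard tableau. Hence $\dim C\leqslant\dim\nabla^\omega V$.

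Embed $\Fl(V)$ in $\Fl(V')$ by taking $\mathcal Q'_e=\mathcal Q_e$, with $t$ mapped to zero, for $e\leqslant\omega_s$, and $\mathcal Q'_{e+1}=\mathcal Q_e\oplus\mathcal Ot$ for $e\geqslant\omega_s$. The restriction of products of Pl\"ucker coordinates to $\Fl(V)$ is given by $\mathrm{pr}$. So the surjection $\Lambda^\omega V\to\nabla^\omega V$ also factors through $C$, and $C=\nabla^\omega V$.
\end{proof}

In particular, $\pi$ identifies $H^0(\mathcal L)$ with $\St(V)$.

\subsection{A construction for the generators}\

\medskip
Let $m=m_0+2^r(2^b-1)$ with $m_0<2^r$, and put $a=\alpha(m_0)$. Let $Y\subset V$ have dimension $a$, and write $(Y)$ for the ideal which it generates. Choose a complement $J$ and identify $P(J)$ with $P(V/Y)$. We define
$$\rho_Y:Q(V,m)\to Q(Y,m_0)\otimes\St(V/Y)$$
as follows. For homogeneous $g\in P(Y)$ and $h\in P(J)$, it sends $[gh]$ to $[g]\otimes[\kappa^rh]$ if $\deg g=m_0-a$, and to $0$ otherwise. By the Cartan formula, this kills the hit polynomials.

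The map $\rho_Y$ does not depend on $J$. Indeed, a change of complement replaces $h$ by a sum $\sum_Ky^K\partial^{(K)}h$ over multi-indices $K$, where $y^K\in P(Y)$ has degree $|K|$ and $\partial^{(K)}$ is a divided partial derivative. Only the terms with $|K|\leqslant m_0-a<2^r$ matter. If $0<i<2^r$ and $\binom ei$ is odd, then $e-i\not\equiv-1\pmod{2^r}$. Thus $\kappa^r\partial^{(K)}h=0$ for $0<|K|<2^r$. We therefore have a $GL(V)$-homomorphism
$$\rho=(\rho_Y)_Y:Q(V,m)\longrightarrow\bigoplus_{\dim Y=a}Q(Y,m_0)\otimes\St(V/Y).$$
Its target is the induced module of Theorem \ref{t2}. By the definition, $\rho_Y$ vanishes on $(Y)^{m_0-a+1}$. If $F_a=Y$, and $F'$, $F''$ are the flags induced by $F$ on $Y$ and $V/Y$, then
\begin{equation}\label{fact}
\theta_F=(\theta_{F'}\otimes\theta_{F''})\rho_Y.
\end{equation}

Let $B\subset V$ be a lift of a basis $\bar B$ of $V/Y$. We define the polynomial
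$$E^r_{Y,B}=(\Delta_V/\Delta_Y)^{2^{r-a}}/x_B.$$
It has the following two properties, where $Y'\neq Y$ is any other subspace of dimension $a$:
\begin{align}
&E^r_{Y,B}\ \text{ reduces to }\ x_{\bar B}^{2^r-1}\sigma_{\bar B}^{2^r}\ \text{ modulo }(Y),\label{E1}\\
&E^r_{Y,B}\in(Y')^{2^{r-1}-a}.\label{E2}
\end{align}
The first holds because $\Delta_V/\Delta_Y$ reduces to $\Delta_{V/Y}^{2^a}$. The second holds because $|Y'\setminus Y|\geqslant2^{a-1}$ and $|B\cap Y'|\leqslant a$.

\begin{lems}\label{ext}
Let $g\in P(Y)$ have degree $m_0-a$.

{\rm i)} If $m_0<2^{r-1}$, then $\rho[gE^r_{Y,B}]$ has the component $[g]\otimes[\sigma_{\bar B}]$ at $Y$, and its other components are zero. In particular, $\rho$ is surjective.

{\rm ii)} For any $m_0<2^r$, if $g$ is hit, then so is $gE^r_{Y,B}$.
\end{lems}

\begin{proof}
Part (i) follows from \eqref{E1}, \eqref{E2} and Lemma \ref{stein}(i).

For $x\in B$, the polynomial $E^r_{Y,B}$ is the product of $E^r_{Y,\{x\}}\in P(Y\oplus\langle x\rangle)$ and $E^{r+1}_{Y\oplus\langle x\rangle,B\setminus\{x\}}$. So in (ii) we may assume that $B=\{x\}$, and also that $a\geqslant1$. Put $N=2^{r-a}$, $D=\prod_{y\in Y}(x+y)$ and $E=D^N/x$.

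First we show that every multiple $hD^N$ of degree $m-k$ is hit. Adjoin a variable $t_s$ for each of the $r-a$ positions $s<r$ with $\alpha_s(m)=0$, and let $T$ be their span. By Lemma \ref{stein}(iii), the polynomial
$$h\prod_st_s^{2^s-1}\prod_{y\in Y\oplus T}(x+y)$$
is hit. Its coefficient of $\prod_st_s^{2^s-1}$ is $hD^N$, which is hit by Lemma \ref{add}.

Next, $\prod_{y\in Y}(z+y)=z^{2^a}+\sum_{i<a}c_iz^{2^i}$, where $c_i\in P(Y)$ has degree $2^a-2^i\geqslant2^{a-1}$. So the total square of $D$ is $D(1+\sum_ic_i+D)$, and $Sq^j(D^N)=0$ for $0<j<2^{r-1}$. Since $xE=D^N$, the Cartan formula gives $Sq^jE=x^jE=x^{j-1}D^N$ in this range.

By instability, $g=\sum_iSq^ig_i$ with $0<i\leqslant\frac12\deg g<2^{r-1}$. Then $gE\equiv\sum_i\sum_{j>0}Sq^{i-j}(g_i)Sq^j(E)$. This is a multiple of $D^N$, so it is hit.
\end{proof}

For an ordered basis $B=(x_1,\ldots,x_k)$ and any $m$ with $\alpha(m)=k$, define
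$$G_B=\sum_{w\in\Sigma_k}\ \prod_{j\geqslant0}\Big(\prod_{i:\,d_i>j}x_{w_j(i)}\Big)^{2^j},\qquad
w_j=\begin{cases}w,&\text{if }\alpha_j(m)=1,\\ \mathrm{id},&\text{if }\alpha_j(m)=0.\end{cases}$$
Divide $B$ into consecutive groups of sizes $a_1,\ldots,a_p$. Let $\chi_B$ be the characteristic function of the set of flags defined by the reorderings of $B$ which preserve each group.

\begin{props}\label{image}
We have $\Theta_m[G_B]=\chi_B$. The image of $\Theta_m$ is spanned by the $\chi_B$ and is isomorphic to $I(m)$.
\end{props}

\begin{proof}
By \eqref{eval}, $\theta_F(G_B)$ is the product of $\theta_F(\sigma_B)$ and the values $\langle x_{i+1}\wedge\cdots\wedge x_k,F\rangle$ for $i=a_1,\ a_1+a_2,\ldots$. Lemma \ref{stein}(i) gives the first assertion.

For $p=1$ the second assertion follows from the same lemma and Theorem \ref{known}(i). For $p>1$, let $2^r(2^b-1)$ be the highest run of $m$. By Lemma \ref{ext}(i) and \eqref{fact}, the image of $\Theta_m$ is the direct sum over $Y$ of the spaces $\Theta_{m_0}(Q(Y,m_0))\otimes\Theta_{2^b-1}(\St(V/Y))$. We conclude by induction.
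\end{proof}

Thus the $G_B$ span $Q(V,m)$ whenever $\Theta_m$ is injective. In the degrees of Theorem \ref{t0}, we obtain a basis by choosing one $B$ for each complete flag.

\section{Proof of Theorem \ref{t2}}\label{s3}

We must show that $\rho$ is injective when $m_0<2^{r-2}$. We begin with the case $m_0=2^a-1$, $r=a+2$. If $a=0$, this is Theorem \ref{known}(i), so we assume $a\geqslant1$ in the first two subsections.

\subsection{The case $m=2^a-1+2^{a+2}$}\

\medskip
Here $k=a+1$ and $\omega(m)=(a,a-1,\ldots,1,1,1)$. Let $\mathbb P=\mathrm{Proj}\,P(V)$, and let $\mathcal S$ be the direct image of $\mathcal L$ under the map $\Fl(V)\to\mathbb P$ defined by $\mathcal Q_1$. Theorem \ref{flag}, applied to the fibres, shows that $\mathcal S$ is a vector bundle of rank $2^{\binom a2}$ and that $H^h(\mathcal S(d))=H^h(\mathcal L\otimes\mathcal Q_1^d)$. Put
$$\Gamma_d=H^0(\mathcal S(d)),\qquad K=\ker(\St(V)\otimes V\to\Gamma_1).$$

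\begin{lems}\label{van}
If $h\geqslant1$ and $d\leqslant2h$, then $H^h(\mathcal S(-d))=0$.
\end{lems}

\begin{proof}
We use descending induction on $h$. There is nothing to prove for $h>a=\dim\mathbb P$. If $d$ is even, Theorem \ref{flag}(ii) reduces the claim to $H^h(\mathbb P,\mathcal O(-d/2))=0$, which holds as $d/2\leqslant h\leqslant a$. If $d$ is odd, we use the Koszul complex
$$\cdots\to\Lambda^2V\otimes\mathcal S(-d-2)\to V\otimes\mathcal S(-d-1)\to\mathcal S(-d)\to0.$$
It suffices to have $H^{h+i-1}(\mathcal S(-d-i))=0$ for $i\geqslant1$. For $i=1$ this is the even case. For $i\geqslant2$ it is the inductive hypothesis, since $d+i\leqslant2(h+i-1)$.
\end{proof}

\begin{lems}\label{bound}
The quotient of $\St(V)\otimes P(V)_3$ by $K\cdot P(V)_2+\St(V)\otimes Sq^1P(V)_2$ has dimension at most $(2^k-1)2^{\binom a2}$.
\end{lems}

\begin{proof}
By Lemma \ref{van}, $\mathcal S$ is $0$-regular in the sense of Castelnuovo and Mumford. Hence the $P(V)$-module $\bigoplus_{d\geqslant0}\Gamma_d$ has generators in degree $0$ and relations in degree $1$ (see \cite[Chapter 4]{ei}). So
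$$\Gamma_3=(\St(V)\otimes P(V)_3)/K\cdot P(V)_2.$$

Let $\mathcal Y$ be the kernel of $V\otimes\mathcal O\to\mathcal O(1)$. The additive map $x\mapsto x^2$ on $V$ gives $V\otimes\mathcal O\to\mathcal O(2)$, hence a map $\mathcal Y(-2)\to\mathcal O$. Its composite with the surjection $\Lambda^2V\otimes\mathcal O(-3)\to\mathcal Y(-2)$ sends $x\wedge y$ to $x^2y+xy^2=Sq^1(xy)$. These cubics define the reduced scheme $Z$ of the $2^k-1$ rational points of $\mathbb P$. The codimension of $Z$ is the rank of $\mathcal Y$, so the Koszul complex
$$\cdots\to(\Lambda^2\mathcal Y)(-4)\to\mathcal Y(-2)\to\mathcal I_Z\to0$$
is exact.

The bundle $\Lambda^j\mathcal Y$ has a left resolution whose $i$-th term is $\Lambda^{j+1+i}V\otimes\mathcal O(-1-i)$, for $i\geqslant0$. Lemma \ref{van} gives $H^{j-1+i}(\mathcal S(2-2j-i))=0$ whenever $j\geqslant1$ and $j-1+i\geqslant1$. Taking $j\geqslant2$, we get
$$H^{j-1}(\Lambda^j\mathcal Y\otimes\mathcal S(3-2j))=0,$$
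so $H^0(\mathcal Y\otimes\mathcal S(1))\to H^0(\mathcal I_Z\otimes\mathcal S(3))$ is surjective. Taking $j=1$, we see that $\Lambda^2V\otimes\Gamma_0\to H^0(\mathcal Y\otimes\mathcal S(1))$ is surjective.

Therefore the image of $\St(V)\otimes Sq^1P(V)_2$ in $\Gamma_3$ consists of all the sections which vanish on $Z$. The quotient embeds in $H^0(Z,\mathcal S(3))$, which has dimension $(2^k-1)2^{\binom a2}$.
\end{proof}

\begin{props}\label{b1}
For $m=2^a-1+2^{a+2}$, the map $\rho$ is an isomorphism.
\end{props}

\begin{proof}
Put $q=2^a$, and define
$$\psi:\St(V)\otimes P(V)_3\to Q(V,m),\qquad[g]\otimes f\mapsto[gf^q].$$
If $g$ is hit, then $g=\sum Sq^ig_i$ with $0<i<q$, because $\deg g<2q$. These squares commute with multiplication by $f^q$, so $\psi$ is well defined. It is surjective by Proposition \ref{schur}.

Let $f\in P(V)_2$, and let $g$ be a monomial of weight vector $(a,\ldots,1)$. Such monomials span $\St(V)$. The Cartan formula gives $g(Sq^1f)^q\equiv Sq^q(g)f^q$. Each monomial of $Sq^q(g)$ is obtained by doubling some of the binary digits of the exponents of $g$. If $j<a$ is the lowest position of a doubled digit, then the entry $j$ of the weight vector decreases and the earlier entries do not change. The factor $f^q$ does not affect these entries. By Theorem \ref{known}(ii), $Sq^q(g)f^q$ is hit. Thus $\psi$ kills $\St(V)\otimes Sq^1P(V)_2$.

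Now let $\sum_i[g_i]\otimes x_i\in K$, and put $G=\sum_ig_ix_i^q$. By Proposition \ref{schur} for the number $2^a-1+2^{a+1}$, the polynomial $G$ is hit. Since $\deg G<3q$, we can write $G=\sum_{j\leqslant a}Sq^{2^j}h_j$. For $f\in P(V)_2$ we get $Gf^q\equiv h_a(Sq^1f)^q$, and this is hit by the preceding paragraph. Thus $\psi$ kills $K\cdot P(V)_2$.

By Lemma \ref{bound}, $\dim Q(V,m)\leqslant(2^k-1)2^{\binom a2}$. This is the dimension of the target of the surjection $\rho$.
\end{proof}

\subsection{The case $m=2^a-1+2^{a+2}(2^b-1)$}\

\begin{props}\label{bb}
For $m=2^a-1+2^{a+2}(2^b-1)$, the map $\rho$ is an isomorphism.
\end{props}

\begin{proof}
Put $r=a+2$, and let $M$ be the target of $\rho$. Let $\mathcal E\subset Q(V,m)$ be the span of all the classes $[gE^r_{Y,B}]$ of Lemma \ref{ext}. It is a submodule, and $\rho(\mathcal E)=M$.

We first show that $\mathcal E=Q(V,m)$. The vector $\omega(m)$ is obtained from $(k-1,\ldots,1)$ by inserting the entry $b$ twice more. By Proposition \ref{schur} and Theorem \ref{flag}(ii), $Q(V,m)$ is a quotient of
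$$H^0(\mathcal L\otimes(\det\mathcal Q_b)^2)\cong\St(V)\otimes\Lambda^bV.$$
Let $S$ be a Sylow 2-subgroup of $GL(V)$. The module $\St(V)\otimes\Lambda^bV$ is free of rank $\binom kb$ over $S$, so the coinvariants satisfy $\dim Q(V,m)_S\leqslant\binom kb$. On the other hand, $S$ has $\binom ka=\binom kb$ orbits on the subspaces $Y$. So $M$ is a direct sum of that many nonzero $S$-modules, and $\dim M_S\geqslant\binom kb$. Hence the surjection $Q(V,m)_S\to M_S$ is an isomorphism. It follows that $(Q(V,m)/\mathcal E)_S=0$. As $S$ is a 2-group, $\mathcal E=Q(V,m)$.

Next, let $x\in B$ and $y\in Y$. By Proposition \ref{b1} and Lemma \ref{ext}(i), the polynomial $gE^r_{Y,\{x\}}+gE^r_{Y,\{x+y\}}$ is hit in $P(Y\oplus\langle x\rangle)$. By Lemma \ref{ext}(ii), it remains hit after multiplication by $E^{r+1}_{Y\oplus\langle x\rangle,B\setminus\{x\}}$. So the class $[gE^r_{Y,B}]$ does not change when $x$ is replaced by $x+y$.

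For each $Y$ we may therefore take all the sets $B$ inside one fixed complement of $Y$. The class $[gE^r_{Y,B}]$ is bilinear in $[g]$ and $1/x_B$. By Lemma \ref{stein}(ii), these classes span a space of dimension at most $2^{\binom a2}2^{\binom b2}$. Summing over $Y$, we get $\dim Q(V,m)\leqslant\dim M$.
\end{proof}

\subsection{The general case}\

\begin{proof}[Proof of Theorem \ref{t2}]
We use induction on the number of positions $s<r-2$ with $\alpha_s(m_0)=0$. If there are none, we are in the case treated above. Otherwise choose such an $s$, and put $V'=V\oplus\langle t\rangle$, $m'=m+2^s$ and $m_0'=m_0+2^s$. By the inductive hypothesis, $\rho$ identifies
$$Q(V',m')=\bigoplus_{\dim Y'=a+1}Q(Y',m_0')\otimes\St(V'/Y').$$
Let $\mathcal F\subset Q(V',m')$ be the space of classes of the multiples of $t^{2^s}$.

Let $B$ be a basis of a complement $J$ of $Y'$, and let $g\in P(Y')$ have degree $m_0'-a-1$. Since $m_0'<2^{r-2}$, the properties \eqref{E1} and \eqref{E2} show that
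\begin{equation}\label{eta}
\big[g\,E^{r-1}_{Y',B}\,\Delta_J^{2^{r-1}}\big]=[g]\otimes[\sigma_{\bar B}],
\end{equation}
an element of the summand indexed by $Y'$. If $t\notin Y'$, we can choose $J$ to contain $t$. Then \eqref{eta} shows that the whole summand lies in $\mathcal F$. If $t\in Y'$, it shows that $[g]\otimes\St(V'/Y')\subset\mathcal F$ whenever $t^{2^s}$ divides $g$.

Now let $[G]\in Q(V,m)$ with $\rho[G]=0$. If $t\in Y'$, then $Y'=Y\oplus\langle t\rangle$ with $Y\subset V$. We compute $\rho_Y$ and $\rho_{Y'}$ with the same complement inside $V$. Since $\rho_Y[G]=0$, the component $\rho_{Y'}[t^{2^s-1}G]$ is a sum of terms $[t^{2^s-1}g]\otimes z$ with $g\in P(Y)$ hit. By Lemma \ref{add} and the preceding paragraph, these terms lie in $\mathcal F$.

Thus all the components of $[t^{2^s-1}G]$ lie in $\mathcal F$. As $\gamma(\mathcal F)=0$, we obtain $[G]=\gamma[t^{2^s-1}G]=0$.
\end{proof}

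\section{Proof of Theorem \ref{t3}}\label{s4}

\subsection{A quotient of the Steinberg module}\

\medskip
Let $X$ have dimension $c\geqslant2$, and put $X'=X\oplus\langle t\rangle$. Let $\mathfrak s$ be the ideal of $P(X)$ generated by the $\sigma_B$, for all bases $B$ of $X$. Let $\mathcal J(X)\subset\St(X')$ be the span of the class of every $t^eh$ of the appropriate degree with $h\in\mathfrak s$ and $e\neq1$.

\begin{lems}\label{quot}
We have $\dim\St(X')/\mathcal J(X)\leqslant(2^c-1)2^{\binom{c-1}2}$.
\end{lems}

\begin{proof}
We work modulo $\mathcal J(X)$. A polynomial in $t$ with coefficients in $\mathfrak s$ can then be replaced by its term of degree one in $t$. For a fraction $R$ of degree $-c-1$ such that $\Delta_X^2R\in P(X)$, write $\{R\}$ for the class of $t\Delta_X^2R$.

By Lemma \ref{stein}, $\St(X')$ is spanned by the classes of the polynomials
$$\sigma_B\prod_{v\in X,\ v\neq u}(t+v),$$
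where $B$ is a basis of $X$ and $u\in X$. The coefficient of $t$ in the product is $\Delta_X/u$ if $u\neq0$, and it is $\sum_{v\neq0}\Delta_X/v$ if $u=0$. So the quotient is spanned by the classes $\{1/(ux_B)\}$ with $u\neq0$. If $u=\sum_{x\in C}x$ with $C\subset B$, then
$$\frac1{ux_B}=\sum_{x\in C}\frac1{u^2x_{B\setminus\{x\}}}.$$
Hence the quotient is spanned by the classes $\{1/(u^2x_{B'})\}$, where $u\neq0$ and $B'$ lifts a basis of $X/\langle u\rangle$.

We claim that such a class does not change when an element $x$ of $B'$ is replaced by $x+u$. With $B''=B'\setminus\{x\}$ and $W=\langle u,x\rangle$, the difference of the two classes is $\{1/(\Delta_Wx_{B''})\}$. The polynomial
$$g=Sq^1(tux)=t\Delta_W+t^2ux$$
is hit in $P(W\oplus\langle t\rangle)$. By Lemma \ref{ext}(ii) with $m_0=7$ and $r=3$, the polynomial
$$g\,E^3_{W\oplus\langle t\rangle,B''}=\big(t(u+x)+t^2\big)\,u\,\sigma_{\{u,u+x\}\cup B''}\prod_{v\in X\setminus W}(t+v)$$
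is hit as well. (For $c=2$ it is $g$ itself.) Its coefficients lie in $\mathfrak s$, and its coefficient of $t$ is $\Delta_X^2/(\Delta_Wx_{B''})$. This proves the claim.

For each of the $2^c-1$ values of $u$, we may now take $B'$ inside a fixed complement of $\langle u\rangle$. Lemma \ref{stein}(ii) gives the bound.
\end{proof}

\subsection{Removing the extra variable}\

\begin{proof}[Proof of Theorem \ref{t3}]
Put $a=\alpha(m_0)$ and $c=b+1$, so that $\dim V=a+c$. Let
$$V'=V\oplus\langle t\rangle,\qquad m'=m+2^{r+1}=m_0+2^r(2^{c+1}-1).$$
By hypothesis $\Theta_{m'}$ is injective. By \eqref{fact} and Lemma \ref{ext}(i), the map $\Theta_{m_0}$ is injective too, and $\rho$ identifies
\begin{equation}\label{dec}
Q(V',m')=\bigoplus_{Y\subset V',\ \dim Y=a}Q(Y,m_0)\otimes\St(V'/Y).
\end{equation}
Let $\mathcal N$ be the kernel of the surjection $\gamma:Q(V',m')\to Q(V,m)$ of Lemma \ref{add}, with $s=r+1$.

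First let $Y\not\subset V$. Then $a\geqslant1$, so $r\geqslant2$, and $Y+V=V'$. The summand indexed by $Y$ corresponds under $\Theta_{m'}$ to the functions in the image which are supported on the flags with $F_a=Y$. By Proposition \ref{image}, it is spanned by the $[G_B]$ for which the first $a$ elements of $B$ form a basis of $Y$. The function $\chi_B$ depends on the remaining elements only modulo $Y$, so we may take them in $V$.

Since $\alpha_{r-1}(m')=0$, the class $[G_B]$ is the image under $\pi$ of a sum of tensors whose factor in position $r-1$ is the wedge product of these remaining elements. This factor does not involve $t$, so $\mathrm{pr}$ kills the tensors. By \eqref{pr}, the summand indexed by $Y$ lies in $\mathcal N$.

Now let $Y\subset V$. Put $X=V/Y$, so that $V'/Y=X\oplus\langle t\rangle$. Let $B\subset V$ lift a basis $\bar B$ of $X$, let $g\in P(Y)$ have degree $m_0-a$, and let $h\in P(V)$ and $e\neq1$. Consider, in the degree of $Q(V',m')$, the polynomial
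$$G=g\,E^r_{Y,B}\,h^{2^r}\,t^{2^r(e+1)-1},$$
where $E^r_{Y,B}$ is formed in $P(V)$. The exponent of $t$ is not $2^{r+1}-1$, so $[G]\in\mathcal N$. By \eqref{E1}, the component of $[G]$ at $Y$ is $[g]\otimes[\sigma_{\bar B}\bar ht^e]$, where $\bar h$ is the image of $h$ in $P(X)$. By \eqref{E2}, its components at the other subspaces of $V$ are zero. Its remaining components are already known to lie in $\mathcal N$. Therefore
$$Q(Y,m_0)\otimes\mathcal J(V/Y)\subset\mathcal N.$$

From \eqref{dec} and Lemma \ref{quot} we get
$$\dim Q(V,m)\leqslant\sum_{Y\subset V,\ \dim Y=a}\dim I(m_0)\cdot(2^c-1)2^{\binom{c-1}2}=\dim I(m).$$
By Proposition \ref{image}, $\Theta_m$ is injective.
\end{proof}

\section{End of the proof of Theorem \ref{t1}}\label{s5}

It remains to show that $\Theta_m$ has a nonzero kernel when $1011$ occurs in $m$. For $m=11\cdot2^j$, Theorem \ref{known}(i) gives $\dim Q(V,m)=15$, while $\dim I(m)=14$. Every other number containing $1011$ is obtained from one of these by repeatedly adding a new highest or a new lowest one. So the following lemma completes the proof.

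\newtheorem{lem}[thm]{Lemma}
\begin{lem}
Let $m=2^{d_1}+\cdots+2^{d_k}$ with $d_1<\cdots<d_k$, and let $s>d_k$ or $s<d_1$. If $\Theta_m$ is not injective, then neither is $\Theta_{m+2^s}$.
\end{lem}

\begin{proof}
Take a nonzero class $[g]\in\ker\Theta_m$, and put $G=t^{2^s-1}g\in P(V')$ with $V'=V\oplus\langle t\rangle$. By Lemma \ref{add}, $[G]\neq0$. Let $F$ be a complete flag in $V'$. We show that $\theta_F(G)=0$.

Suppose that $s>d_k$. If $t\in F_k$, then $G\in(F_k)^{2^s-1}$. The spike which defines $\theta_F$ has degree $m-k<2^s-1$ in the variables of $F_k$, so $\theta_F(G)=0$. If $t\notin F_k$, we take $t$ as the last element of an adapted basis. Then $\theta_F(G)=\theta_{F'}(g)=0$, where $F'$ is the projection of $F_1\subset\cdots\subset F_k$ to $V$ along $t$.

Suppose that $s<d_1$, and let $F_1=\langle y\rangle$. If $y\notin V$, we take the other elements of an adapted basis in $V$. As $t\in y+V$, the coefficient of $y^{2^s-1}$ in $G$ is $g$, and again $\theta_F(G)=0$.

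If $y\in V$, write $V=\langle y\rangle\oplus J$, and take the other elements of an adapted basis in $J\oplus\langle t\rangle$. The coefficient of $y^{2^s-1}$ in $G$ has the form $t^{2^s-1}g_1$ with $g_1\in P(J)$. It is killed by the iterate $\kappa^{s+1}$ of Kameko's map on $P(J\oplus\langle t\rangle)$. Since $d_1\geqslant s+1$, the map $\Theta_m$ factors through this iterate. Hence $\theta_F(G)=0$.
\end{proof}

\end{document}
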